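\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\dist}{dist}

\title{A short proof of the Gelander--Meiri theorems\\ on maximal subgroups of $\SL(n,\Z)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Margulis and Soifer \cite{MS81} settled a question of Platonov by showing that $\SL(n,\Z)$ has maximal subgroups of infinite index, indeed uncountably many. These subgroups come from Zorn's lemma, so their properties are hard to control. Gelander and Meiri \cite{GM16} nevertheless obtained the following four results. Throughout, $n\ge 3$ and $\P=\P^{n-1}(\R)$.

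\begin{thm}\label{count}
The set of infinite-index maximal subgroups of $\SL(n,\Z)$ has cardinality $2^{\aleph_0}$.
\end{thm}

\begin{thm}\label{dense}
For some maximal subgroup of $\SL(n,\Z)$, no orbit in $\P$ is dense and the limit set is nowhere dense.
\end{thm}

\begin{thm}\label{trivial}
Some infinite-index maximal subgroup of $\PSL(n,\Z)$ intersects one of its conjugates trivially.
\end{thm}

\begin{thm}\label{twotrans}
Some primitive permutation action of $\SL(n,\Z)$ fails to be $2$-transitive.
\end{thm}

This note derives all four from a single construction. Apart from linear algebra, compactness and Zorn's lemma, the only input is that $\SL(n,\Z)$ is generated by the elementary matrices $E_{ij}$.

The idea is to control the transvections of a maximal subgroup, rather than all of its elements. One ping-pong construction gives $2^{\aleph_0}$ maximal subgroups in which the centres of transvections stay inside one ball and their fixed hyperplanes stay away from another. A norm estimate shows that every such group has a wandering open set in $\P$. It follows quickly that each of these groups witnesses Theorems \ref{dense}, \ref{trivial} and \ref{twotrans} simultaneously.

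\begin{rem}
The proofs in \cite{GM16} use three constructions, two of which are inductions that exclude group elements one at a time. They rely on Venkataramana's theorem on commuting unipotents \cite{Ve87}, the congruence subgroup property, strong approximation, and a minimality theorem of Conze and Guivarc'h \cite{CG00}; see also the survey \cite{GGS22}. None of these results is used here. Akhmedov \cite{Ak26} recently showed that a countable group has either countably many or $2^{\aleph_0}$ maximal subgroups of infinite index. This gives Theorem \ref{count} once the uncountability theorem of \cite{MS81} is granted, but it does not address the other three theorems. We do not treat the variants for $\SL(n,\Q)$ sketched in \cite{GM16}.
\end{rem}

\begin{rem}
Several ideas are borrowed. Applying Zorn's lemma to a dense free subgroup is the method of \cite{MS81}; for other constructions of such subgroups see \cite{Hu88,SV00,AGS14}. From \cite{GM16} we take ping-pong with transvections, the use of a pair of transvections to force generation, the use of compactness to leave room for later generators, the binary choices behind Theorem \ref{count}, and the comparison of stabilisers behind Theorem \ref{twotrans}. Lemma \ref{clash} is a known consequence of \cite{Ve87} and the congruence subgroup property, for which we give a direct proof. Proposition \ref{wander} is in the spirit of the familiar construction of domains of discontinuity by removing limit hyperplanes, as in \cite{GW12}.
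\end{rem}

\section{Preliminaries}

Put $\Gamma=\SL(n,\Z)$. Its centre $Z(\Gamma)$ consists of the scalar matrices in $\Gamma$. Vectors are columns, covectors are rows, and $|\cdot|$ is the Euclidean norm.

\subsection{Projective space}

We measure distance in $\P$ by the angle between lines, and write $(A)_\e$ for the open $\e$-neighbourhood of a point or set $A$. A \emph{flag} is a pair $x=(p_x,L_x)$ consisting of a point of $\P$, its \emph{centre}, and a hyperplane through that point, its \emph{axis}. The flag is \emph{rational} if both are. Rational flags are dense in the space of flags.

Consider the two incidences $p_x\in L_y$ and $p_y\in L_x$. The flags $x$ and $y$ are \emph{transverse} if neither holds, and they \emph{clash} if exactly one holds. The flags transverse to a given flag form a dense open set. These notions are self-dual, that is, unchanged when points and hyperplanes exchange roles.

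\begin{lemma}[General position]\label{general}
Let $x$ be a flag, $s\in L_x$ and $r\ne s$ points, and $L$ a hyperplane. Every neighbourhood of $x$ contains infinitely many flags $y$ with
\[
s\in L_y,\qquad r\notin L_y,\qquad p_y\notin L .
\]
If $s$ is rational, these flags can be taken rational. The dual statement also holds.
\end{lemma}

\begin{proof}
The hyperplanes through $s$ form a projective space of dimension $n-2\ge1$, in which those through $r$ form a proper subspace. So there are hyperplanes $L'\ne L,L_x$, arbitrarily close to $L_x$, that contain $s$ and miss $r$. Since $L'\cap L$ is nowhere dense in $L'$, we can choose a point of $L'\setminus L$ close to $p_x$. If $s$ is rational, both choices can be made rational.
\end{proof}

\subsection{Unipotent elements}

Write a rational flag as $x=([v],\ker f)$, with $v$ and $f$ primitive and integral. Its \emph{transvection} is
\[
u_x=1+vf\in\Gamma,\qquad\text{so that}\qquad u_x^m z=z+mf(z)v .
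\]
The choice of signs, which we fix arbitrarily, affects $u_x$ only up to inversion. We have $\gamma u_x\gamma^{-1}=u_{\gamma x}^{\pm1}$ for $\gamma\in\Gamma$, and $u_x=E_{12}$ in a suitable basis of $\Z^n$. The displayed formula and its dual show that
\begin{equation}\label{limit}
\lim_{m\to\infty}u_x^m y=x\qquad\text{for every flag $y$ transverse to $x$.}
\end{equation}

\begin{lemma}[Contraction]\label{contract}
Let $a$ be a flag and $\e>0$. There is a set $U$, obtained from an open neighbourhood of $a$ by deleting finitely many flags, such that
\[
u_x^m\big(\P\setminus (L_a)_\e\big)\subseteq (p_a)_\e\qquad\text{for all rational $x\in U$ and all $m\ne0$.}
\]
\end{lemma}

\begin{proof}
There is $c>0$ such that every $x=([v],\ker f)$ close enough to $a$ satisfies $\dist(p_x,p_a)<\e/2$, and $|f(z)|\ge c|f|$ for all unit vectors $z$ with $[z]\notin(L_a)_\e$. The second term of $z+mf(z)v$ then has length at least $c|f||v|$. Hence $u_x^m[z]$ is within $\e/2$ of $p_x$ once $|f||v|$ exceeds some constant. This excludes only finitely many rational flags.
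\end{proof}

A subgroup of $\Gamma$ is \emph{congruence-dense} if it has the same image as $\Gamma$ modulo every positive integer. The next lemma contains all the arithmetic that we need.

\begin{lemma}[Clashing flags]\label{clash}
If a congruence-dense subgroup $M\le\Gamma$ contains the transvections of two clashing rational flags, then $M=\Gamma$.
\end{lemma}

\begin{proof}
For primitive $v\in\Z^n$, let $v^\perp\cong\Z^{n-1}$ be the group of integral covectors vanishing on $v$, and consider its subgroup
\[
A(v)=\{f\in v^\perp \mid 1+vf\in M\}.
\]
Conjugation gives $A(\gamma^{-1}v)=A(v)\gamma$ for $\gamma\in M$. If $f(v)=\varphi(w)=\varphi(v)=0$, then the commutator of $1+vf$ and $1+w\varphi$ is $1+f(w)v\varphi$. Thus
\begin{equation}\label{comm}
f\in A(v),\quad \varphi\in A(w),\quad \varphi(v)=0\quad\Longrightarrow\quad f(w)\varphi\in A(v).
\end{equation}
Write the two given transvections as $1+vf$ and $1+w\varphi$, with $\varphi(v)=0\ne f(w)$. By \eqref{comm}, $A(v)$ contains $\chi:=f(w)\varphi$ as well as $f$. These two covectors are independent, since $\chi(w)=0\ne f(w)$.

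We claim that \emph{if $1+v_0f_0\in M$ with $v_0,f_0$ primitive, then $A(v_0)=v_0^\perp$.} After a change of basis we may assume $v_0=e_1$ and $f_0=e_2^*$. Fix $j\ge3$ and a prime $q$. Choose a basis $b_1,\dots,b_n$ of $\Z^n$ with $b_2=v$, with $f(b_j)=1$, and with $f(b_i)=0$ for $i\ne j$. The covector $\chi$ vanishes on $b_2$ but not on all of $\ker f$, so after reordering we have $c:=\chi(b_1)\ne0$. Changing the sign of $b_1$ if necessary, the matrix with columns $b_1,\dots,b_n$ lies in $\Gamma$.

Take $\gamma\in M$ congruent to this matrix modulo $cq$, and put $v'=\gamma^{-1}v$, $f'=f\gamma$ and $\chi'=\chi\gamma$. Then $f',\chi'\in A(v')$, and
\[
v'\equiv e_2,\qquad f'\equiv e_j^*,\qquad \chi'(e_1)\equiv c\pmod{cq}.
\]
The coefficients in
\[
\psi:=\frac{\chi'(e_1)}{c}\,f'-\frac{f'(e_1)}{c}\,\chi'
\]
are therefore integers, congruent to $1$ and $0$ modulo $q$. So $\psi\in A(v')$ and $\psi\equiv e_j^*\pmod q$, and clearly $\psi(e_1)=0$. By \eqref{comm}, $A(e_1)$ contains $e_2^*(v')\psi$, which is congruent to $e_j^*$ modulo $q$. Since it also contains $e_2^*$, the group $A(e_1)$ maps onto $e_1^\perp/qe_1^\perp$ for every prime $q$. No proper subgroup of $\Z^{n-1}$ does this, and the claim follows.

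The hypotheses on $M$ are invariant under transposition, so the transposed claim holds too. Hence, if $M$ contains an elementary matrix $E_{ij}$, it contains all those with the same first index and all those with the same second index. In a suitable basis $E_{12}\in M$. We obtain in turn every $E_{1j}$, every $E_{ij}$ with $j\ne1$, and, as $n\ge3$, every $E_{i1}$. Thus $M=\Gamma$.
\end{proof}

\subsection{Ping-pong}

In the standard affine chart $\R^{n-1}\subset\P$, let $B$ be the closed ball of radius $1$ and $D$ the open ball of radius $3$, both centred at the origin. Define an open set of flags by
\[
O_0=\{x\mid p_x\in D,\ L_x\cap B=\emptyset\}.
\]

\begin{defin}
An open set $O\subseteq O_0$ is \emph{large} if
\begin{enumerate}
\item every point of $\P\setminus D$ lies on the axis of some flag in $O$;
\item every hyperplane meeting $B$ contains the centre of some flag in $O$.
\end{enumerate}
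\end{defin}

The set $O_0$ is large. Indeed, it contains all flags tangent to the sphere of radius $2$. Every point of $\P\setminus D$ lies on a tangent hyperplane of this sphere, and every hyperplane meeting $B$ meets the sphere.

\begin{lemma}\label{shrink}
Let $O$ be large and $a\in O_0$. For all small $\e>0$ the set
\[
O(a,\e)=\{x\in O\mid \dist(p_x,L_a)>2\e,\ \dist(p_a,L_x)>2\e\}
\]
is large.
\end{lemma}

\begin{proof}
Let $W_\e\subseteq\P$ be the union of the axes of the flags in $O(a,\e)$. It is open, because a small rotation keeps a given flag inside $O(a,\e)$. A point $s\notin D$ lies on the axis of a flag in $O$, and $s\ne p_a$. By Lemma \ref{general} we may take this flag transverse to $a$, so $s\in W_\e$ for some $\e$. The sets $W_\e$ grow as $\e$ decreases, so by compactness they contain $\P\setminus D$ for small $\e$. This is the first condition. The second is dual: the hyperplanes meeting $B$ form a compact set, and $L_a$ is not among them.
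\end{proof}

\begin{prop}\label{free}
Let $Y_1,Y_2,\dots$ be sets of flags, each having an accumulation point in every large set. There are open sets of flags $U_k$, with $U_k\cap Y_k\ne\emptyset$, such that for every choice of rational flags $x_k\in U_k$ the transvections $u_{x_1},u_{x_2},\dots$ freely generate a free group.
\end{prop}

\begin{proof}
We define large sets $O_0\supseteq O_1\supseteq\cdots$ inductively. Given $O_{k-1}$, pick an accumulation point $a_k=(p_k,L_k)\in O_{k-1}$ of $Y_k$. By Lemma \ref{shrink}, choose $\e_k>0$, smaller than the previous $\e_i$, so that $O_k:=O_{k-1}(a_k,\e_k)$ is large. Let $U_k$ be the set given by Lemma \ref{contract} for $a_k$ and $\e_k$. It meets $Y_k$ by the choice of $a_k$.

If $i<j$ then $a_j\in O_i$, so $\dist(p_i,L_j)$ and $\dist(p_j,L_i)$ both exceed $\e_i+\e_j$. Thus the ball $P_i:=(p_i)_{\e_i}$ misses $(L_j)_{\e_j}$ whenever $i\ne j$. It follows that the balls are pairwise disjoint, and that $u_{x_j}^mP_i\subseteq P_j$ for $i\ne j$ and $m\ne0$. Given a non-empty reduced word in the $u_{x_k}$, choose an index $i$ that does not occur in it. The word sends $P_i$ into another ball, so it is not the identity.
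\end{proof}

\section{Proof of Theorem \ref{count}}

Call a subgroup $M\le\Gamma$ \emph{confined} if it is congruence-dense and the set
\[
X(M)=\{x\text{ a rational flag}\mid u_x\in M\}
\]
is non-empty and contained in $O_0$. Note that $X(M)$ is $M$-invariant.

A confined subgroup has infinite index. Otherwise it would contain a non-trivial power of every transvection. By \eqref{limit} the set $X(M)$ would then be dense in the space of flags, whereas $O_0$ is not. As $\Gamma$ is countable, Theorem \ref{count} reduces to the following statement.

\begin{thm}\label{confined}
The group $\Gamma$ has $2^{\aleph_0}$ confined maximal subgroups.
\end{thm}

The plan is to build a free congruence-dense group that contains, for each rational flag $y\notin O_0$, a transvection whose flag clashes with $y$. By Lemma \ref{clash}, no proper overgroup can then contain $u_y$.

\begin{proof}
Consider the following countably many sets of rational flags.
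\begin{itemize}
\item[(a)] For $q\ge1$ and $i\ne j$, the set of $x$ such that $u_x$ or $u_x^{-1}$ is congruent to $E_{ij}$ modulo $q$.
\item[(b)] For each rational flag $y\notin O_0$, the set of $x$ that clash with $y$.
\end{itemize}
Each of them has an accumulation point in every large set $O$, as we now check.

For (a), let $x$ be the flag of $E_{ij}$ and let $y$ be any rational flag transverse to $x$. The matrices $u_y^{mq}E_{ij}u_y^{-mq}$ are congruent to $E_{ij}$ modulo $q$, and their flags $u_y^{mq}x$ tend to $y$ by \eqref{limit}. So the set in (a) is dense in the space of flags.

For (b), suppose that $p_y\notin D$. Some $a\in O$ has $p_y\in L_a$. By Lemma \ref{general}, $a$ is an accumulation point of rational flags $x$ with $p_y\in L_x$ and $p_x\notin L_y$. The remaining case, in which $L_y$ meets $B$, is dual.

List the sets (a) and (b) as $Y_1,Y_3,Y_5,\dots$, let $Y_k$ consist of all rational flags for even $k$, and take the sets $U_k$ of Proposition \ref{free}. For odd $k$ fix $x_k\in U_k\cap Y_k$. For even $k$ fix two clashing rational flags in $U_k$: take any rational $x\in U_k$ and apply Lemma \ref{general} with $s=p_x$ and $L=L_x$. There are $2^{\aleph_0}$ ways $\sigma$ of selecting one of the two flags as $x_k$ for every even $k$. Put $H_\sigma=\langle u_{x_k}\mid k\ge1\rangle$.

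The group $H_\sigma$ is free and $\Gamma$ contains $\Z^2$, so $H_\sigma\ne\Gamma$. Since $\Gamma$ is finitely generated, Zorn's lemma places $H_\sigma$ in a maximal subgroup $M_\sigma$. By (a), $M_\sigma$ is congruence-dense. By (b) and Lemma \ref{clash}, $X(M_\sigma)\subseteq O_0$. So $M_\sigma$ is confined. Finally, if $\sigma\ne\tau$, then $H_\sigma\cup H_\tau$ contains the transvections of two clashing flags, and Lemma \ref{clash} gives $M_\sigma\ne M_\tau$.
\end{proof}

\section{Proof of Theorem \ref{dense}}

From now on $M$ is any confined maximal subgroup. It spans the space of real $n\times n$ matrices, because its reduction modulo $2$ spans the matrices over $\Z/2\Z$. In particular, it acts irreducibly on vectors and on covectors.

\begin{prop}\label{wander}
There is a non-empty open set $V\subseteq B$ such that $hV\cap V=\emptyset$ for all $h\in M\setminus Z(\Gamma)$.
\end{prop}

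\begin{proof}
Let $\Phi$ be the set of non-zero covectors whose kernel is the axis of a flag in $X(M)$. It is invariant under $M$, so it contains a basis $f_1,\dots,f_n$. Let $B'\subset B$ be the concentric closed ball of radius $1/2$. Since the axes miss $B$, there is $c>0$ such that
\[
|f(z)|\ge c|f||z|\qquad\text{for all $f\in\Phi$ and $[z]\in B'$.}
\]
Suppose that $h\in M$ and that $[z]$ and $[hz]$ both lie in $B'$. As $f_ih\in\Phi$,
\[
c\,|f_ih|\,|z|\le|f_i(hz)|\le|f_i|\,|hz|\qquad(1\le i\le n).
\]
Hence the operator norm satisfies $\|h\|\le C|hz|/|z|$, with $C$ independent of $h$ and $z$. The same argument for $h^{-1}$ and $hz$ gives $\|h^{-1}\|\le C|z|/|hz|$. Multiplying, and using $\|h^{-1}\|\ge1$, we get $\|h\|\le C^2$. So only finitely many $h\in M$ satisfy $hB'\cap B'\ne\emptyset$.

A non-scalar matrix has a nowhere dense fixed set in $\P$. We may therefore choose an interior point of $B'$ that is moved by each non-scalar matrix in this finite set. A small enough neighbourhood $V\subseteq B'$ of that point is as required.
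\end{proof}

Every $M$-orbit meets $V$ in at most one point, so no orbit is dense.

The limit set of $M$, in the sense of \cite{CG00}, is the closure of the set of attracting points of its proximal elements. By irreducibility, a non-empty closed invariant set lies in no hyperplane. It therefore contains each of these attracting points, and hence the limit set. Apply this to the boundary of an orbit closure. That boundary is closed, invariant and nowhere dense, and it is non-empty because $\P$ is connected. So the limit set is nowhere dense. \qed

\section{Proof of Theorems \ref{trivial} and \ref{twotrans}}

Let $V$ be as in Proposition \ref{wander}. We first find $g\in\Gamma$ with $gD\subseteq V$. Take a flag $a$ whose axis is the hyperplane at infinity, and a flag $b$ with $p_b\in V$ and $p_a\notin L_b$. For small $\e$ we have
\[
D\cap(L_a)_\e=\emptyset,\qquad (p_a)_\e\cap(L_b)_\e=\emptyset,\qquad (p_b)_\e\subseteq V.
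\]
Lemma \ref{contract} provides a transvection sending $D$ into $(p_a)_\e$ and another sending $(p_a)_\e$ into $V$. Let $g$ be their composition.

The set $\Lambda$ of centres of flags in $X(M)$ is non-empty, $M$-invariant and contained in $D$. An element $h\in M\cap gMg^{-1}$ preserves $g\Lambda\subseteq V$, so $h\in Z(\Gamma)$ by Proposition \ref{wander}. Conversely $Z(\Gamma)\le M$, since otherwise maximality would give $M\,Z(\Gamma)=\Gamma$ and $M$ would have finite index. Thus
\[
M\cap gMg^{-1}=Z(\Gamma).
\]
The image of $M$ in $\PSL(n,\Z)$ is therefore a maximal subgroup of infinite index that meets its $g$-conjugate trivially. This proves Theorem \ref{trivial}.

The action of $\Gamma$ on $\Gamma/M$ is primitive because $M$ is maximal. Take $x\in X(M)$, and a rational flag $y$ with the same centre whose axis passes through the origin of the chart. Then $k:=u_y$ commutes with $u_x$, and $k\notin M$ because $y\notin O_0$. Also $g\notin M$, since $M\cap gMg^{-1}\ne M$. So $(M,kM)$ and $(M,gM)$ are both pairs of distinct cosets. The stabiliser of the first contains $u_x$ and is infinite, while the stabiliser of the second is the finite group $Z(\Gamma)$. The two pairs lie in different $\Gamma$-orbits, which proves Theorem \ref{twotrans}. \qed

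\end{document}
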